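\documentclass[10pt]{amsart}

\usepackage{a4}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\Res}{Res}

\newcommand{\Mm}[1]{\mathcal M_{0,{#1}}}
\newcommand{\Mmb}[1]{\overline{\mathcal M}_{0,{#1}}}
\newcommand{\Mmd}[1]{\mathcal M^{\delta}_{0,{#1}}}

\begin{document}
\pagestyle{plain}

\title{Retractions and the inversion formula for the moduli spaces $\Mmd{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Mmd{n}$, for $n\geq 3$, be Brown's partial compactification of the
moduli space $\Mm{n}$. A formula of Bergstr\"om and Brown, whose proof was
completed by Dupont--Vallette and by Alm--Petersen, says that the ordinary
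generating series for the Poincar\'e polynomials of $\Mm{n}$ and of $\Mmd{n}$
are inverse to one another. We give a short proof which needs neither Hodge
theory nor operads. The boundary divisors of $\Mmd{n}$ have global equations
and their intersections are retracts of $\Mmd{n}$, so that the Gysin sequences
split when the divisors are removed one at a time.
\end{abstract}

\maketitle

\section{Introduction}
Let $n\geq 3$. We write $\Mm{n}$ for the moduli space of $n$ distinct labelled
points on the projective line, and $\Mmb{n}$ for its compactification by stable
curves. The real configurations whose points lie in the standard dihedral order
form a cell $X_\delta\subset\Mm{n}(\R)$. On deleting from $\Mmb{n}$ the boundary
divisors which are disjoint from its closure $\overline X_\delta$, one obtains
the space
$$\Mm{n}\subset \Mmd{n}\subset \Mmb{n}$$
introduced by Brown \cite{Br}.

The Betti numbers of a smooth variety $X$ of pure dimension $d$ are recorded by
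the Poincar\'e polynomial
$$e(X)=\sum_i(-1)^i\dim_\Q H^i(X;\Q)\,q^{d-i}\ ,$$
with $e(\emptyset)=0$. Form the two series
$$f(x):=x-\sum_{n=2}^\infty e(\Mm{n+1})\,x^n\ ,\qquad
f_\delta(x):=x+\sum_{n=2}^\infty e(\Mmd{n+1})\,x^n\ .$$
The purpose of this note is to give a simple proof of the main theorem of
Bergstr\"om and Brown (\cite{BB}, theorem 1.1).

\begin{thm}\label{invthm}
The series $f$ and $f_\delta$ are compositional inverses:
\begin{equation}\label{mainid}
f(f_\delta(x))=f_\delta(f(x))=x\ .
\end{equation}
\end{thm}

As $e(\Mm{n+1})=(q-2)(q-3)\cdots(q-n+1)$, this determines every Betti number of
every $\Mmd{n}$.

The difficulty is that $e$ is not in general additive over a stratification.
In \cite{BB}, additivity is derived from the purity of the mixed Hodge structure
on $H^i(\Mmd{n})$. The argument given there for purity presupposes that
$H^i(\Mmd{n})$ injects into $H^i(\Mm{n})$, and this gap was later filled in three
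ways. Dupont and Vallette \cite{DV} showed that purity is equivalent to the
cofreeness of the dihedral gravity cooperad, which they proved by means of a
combinatorial filtration on $H^\bullet(\Mm{n})$. Alm and Petersen \cite{AP}
obtained cofreeness from a basis of chord diagrams. They also proved purity
directly, by following Hodge structures through a sequence of blow-ups and
deletions which relate moduli spaces of weighted pointed curves.

Our proof does not pass through purity, and uses no information about
$H^\bullet(\Mm{n})$. Apart from the standard description of the boundary of
$\Mmb{n}$, it requires only the K\"unneth formula and the Gysin sequence of a
smooth hypersurface. We start from $\Mmd{n}$, remove its boundary divisors one by
one, and check that $e$ is additive at each step (lemma~\ref{reslem}). The result
is an expression for $e(\Mm{n})$ in terms of the $e(\Mmd{k})$, from which
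\eqref{mainid} can be read off without Lagrange's formula. Injectivity and purity
come out as a corollary.

\begin{rmk}
The geometry that we use is known, although we include the proofs. The functions
$u_c$ in lemma~\ref{geomlem} are the dihedral coordinates of \cite{Br}. Together
with the retractions in that lemma, they make up the `trivialisation maps' used
by Brown and Dupont to renormalise string amplitudes (\cite{BD}, \S2.4). The
device of lifting a residue by pulling back along forgetful maps and multiplying
by $d\log u_c$ occurs in \cite{DV} and \cite{BD}, and surjectivity of restriction
maps also plays a part in the blow-up argument of \cite{AP}. The simplification
comes from lemma~\ref{reslem}, whose proof is modelled on the
deletion--restriction argument for hyperplane arrangements (see \cite{OT},
chapter 5).
\end{rmk}

From now on varieties are taken over $\C$, and $H^\bullet$ is the cohomology of
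smooth complex-valued differential forms. By the comparison theorems of de Rham
and Grothendieck, this gives the same polynomial $e$ as singular or algebraic
de Rham cohomology over $\Q$.

\section{Geometry of the boundary}
Let the marked points be labelled by a set $S$ with $n$ elements. A node of a
stable curve $C$ of genus zero divides it in two, and so defines an unordered
partition $A|B$ of $S$ with $|A|,|B|\geq 2$. We call these partitions the
\emph{splittings} of $C$. We shall use the following standard facts
(\cite{Kn}; see also \cite{Ke}, \S1).
\begin{itemize}
\item[(K1)] The variety $\Mmb{S}$ is smooth and irreducible. The curves which
have a given splitting $A|B$ form a smooth irreducible divisor $D_{A|B}$. These
divisors cross normally, and their union is $\Mmb{S}\setminus\Mm{S}$.
\item[(K2)] Two such divisors can meet only if a part of one partition lies in a
part of the other. Given a tree with leaves $S$, in which every internal vertex
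$v$ has a set $E(v)$ of at least three adjacent edges, gluing of curves maps
$\prod_v\Mmb{E(v)}$ isomorphically onto the intersection of the divisors defined
by the internal edges.
\item[(K3)] If $T\subset S$ and $|T|\geq 3$, forgetting the points outside $T$ and
stabilising is a morphism $\pi_T:\Mmb{S}\to\Mmb{T}$. The splittings of $\pi_T(C)$
are the partitions $(A\cap T)|(B\cap T)$ with both parts of size at least two,
where $A|B$ runs over the splittings of $C$.
\end{itemize}

Now identify $S$ with the set of sides of an $n$-gon, and call a set of
consecutive sides an \emph{arc}. If $T=\{i,j,k,l\}$ consists of four sides in
cyclic order, we identify $\Mmb{T}$ with $\mathbb P^1$ by the cross-ratio for which
\begin{equation}\label{four}
D_{il|jk}=0\ ,\qquad D_{ij|kl}=1\ ,\qquad D_{ik|jl}=\infty\ .
\end{equation}
Then $\pi_T(\overline X_\delta)\subset[0,1]$. If $A$ is not an arc, we can choose
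$i,k\in A$ and $j,l\in B$, so $\pi_T$ sends $D_{A|B}$ to $\infty$ and this divisor
misses $\overline X_\delta$. If $A$ is an arc, its points can be shrunk together
inside $X_\delta$, and the limit lies on $D_{A|B}$. Therefore
$$\Mmd{S}=\{C\in\Mmb{S}:\hbox{every splitting of $C$ consists of two arcs}\}\ .$$
An arc of $S$ meets any subset $T$ in an arc for the induced order. Hence, by
(K3), every $\pi_T$ maps $\Mmd{S}$ to $\Mmd{T}$.

The splittings into two arcs correspond to the chords of the $n$-gon, that is, to
the pairs of non-adjacent vertices. Let $D_c\subset\Mmd{S}$ be the divisor
belonging to a chord $c$, so that $\Mm{S}=\Mmd{S}\setminus\bigcup_c D_c$. For a
set of chords $I$, put $D_I=\bigcap_{c\in I}D_c$, with $D_\emptyset=\Mmd{S}$. If no
two chords in $I$ cross, we call $I$ a \emph{decomposition}. It cuts the $n$-gon
into a set $P(I)$ of $|I|+1$ polygons, each of which we identify with its set of
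sides.

\begin{lem}\label{geomlem}
{\rm (i)} Each $D_c$ is the zero set of a regular function $u_c$ on $\Mmd{S}$.

{\rm (ii)} If two chords in $I$ cross, then $D_I$ is empty. Otherwise
\begin{equation}\label{prod}
D_I\cong\prod_{p\in P(I)}\Mmd{p}\ ,
\end{equation}
and there is a morphism $\Mmd{S}\to D_I$ which is the identity on $D_I$.
\end{lem}

\begin{proof}
(i) Let $i,j$ be the sides meeting at one end of $c$, and $k,l$ those meeting at
the other, with $T=\{i,j,k,l\}$ in cyclic order. Take
$$u_c=\pi_T:\Mmd{S}\longrightarrow\Mmd{T}=\mathbb P^1\setminus\{\infty\}\ .$$
By (K3) and \eqref{four}, it vanishes at $C$ exactly when some splitting of $C$
separates $\{i,l\}$ from $\{j,k\}$. A partition into two arcs does so if and only
if it breaks between $i$ and $j$ and between $k$ and $l$, which means that it is
the one given by $c$.

(ii) The first assertion follows from (K2). Suppose that $I$ is a decomposition,
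and apply (K2) to its dual tree. This gives a gluing isomorphism $\gamma$ from
$\prod_{p}\Mmb{p}$ onto the corresponding intersection of divisors in $\Mmb{S}$.

Fix $p\in P(I)$. Behind each side $s$ of $p$ lies an arc $S_{p,s}$ of $S$: it is
$\{s\}$ if $s\in S$, and is the arc cut off from $p$ by $s$ if $s$ is a chord. These
arcs partition $S$, and follow one another in the same order as the sides of $p$.
The splittings of a glued curve $C=\gamma((C_p)_p)$ are those given by $I$,
together with
$$\Big(\bigcup_{s\in A}S_{p,s}\Big)\ \Big|\ \Big(\bigcup_{s\in B}S_{p,s}\Big)$$
for every $p$ and every splitting $A|B$ of $C_p$. The two unions are arcs if and
only if $A$ and $B$ are arcs. So $\gamma$ restricts to an isomorphism \eqref{prod}.

Next, choose one element from each $S_{p,s}$. We obtain a subset $T_p\subset S$, in
order-preserving bijection with the sides of $p$. When the points outside $T_p$
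are forgotten, each branch of $C$ attached to $C_p$ keeps exactly one marked
point, and is therefore contracted to its point of attachment. Thus
$\pi_{T_p}(C)=C_p$, and $\gamma\circ(\pi_{T_p})_{p\in P(I)}$ is the required
morphism.
\end{proof}

\section{Residues}
Let $Z$ be a smooth closed hypersurface, possibly empty, in a smooth variety $Y$,
and put $Y'=Y\setminus Z$. There is an exact Gysin sequence (see \cite{Le})
\begin{equation}\label{gysin}
\cdots\longrightarrow H^k(Y)\longrightarrow H^k(Y')
\overset{\Res}{\longrightarrow}H^{k-1}(Z)\longrightarrow H^{k+1}(Y)
\longrightarrow\cdots\ .
\end{equation}
If a regular function $u$ on $Y$ vanishes to order $\nu$ along $Z$ and has no
other zeros, then for every closed form $\alpha$ on $Y$,
\begin{equation}\label{res}
\Res\Big[\frac{du}{u}\wedge\alpha\Big]=\nu\,[\alpha|_Z]\ .
\end{equation}

\begin{lem}\label{reslem}
Let $D_1,\ldots,D_m$ be distinct smooth irreducible divisors with normal crossings
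in a smooth irreducible variety $X$, and let $U$ be the complement of their union.
For $I\subset\{1,\ldots,m\}$ write $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=X$.
Suppose that
\begin{itemize}
\item[(a)] each $D_i$ is the zero set of a regular function on $X$;
\item[(b)] each restriction map $H^\bullet(X)\to H^\bullet(D_I)$ is surjective.
\end{itemize}
Then $H^\bullet(X)\to H^\bullet(U)$ is injective, and
$$e(U)=\sum_{I}(-1)^{|I|}\,e(D_I)\ .$$
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Put $X'=X\setminus D_m$. Let
$u$ be a function with zero set $D_m$, and let $\nu\geq 1$ be its order of
vanishing. Fix $I\subset\{1,\ldots,m-1\}$, and consider \eqref{gysin} for
$$Y=D_I\ ,\qquad Z=D_{I\cup\{m\}}\ ,\qquad Y'=D_I\cap X'\ .$$
Since $Y$ is transverse to $D_m$, the function $u|_Y$ vanishes to order $\nu$
along $Z$.

By (b), any class on $Z$ can be written $[\alpha|_Z]$ with $\alpha$ a closed form
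on $X$. The closed form $\nu^{-1}\frac{du}{u}\wedge\alpha$ is defined on the whole
of $X'$, and by \eqref{res} its restriction to $Y'$ has residue $[\alpha|_Z]$.
Hence the composite
\begin{equation}\label{comp}
H^k(X')\longrightarrow H^k(Y')\overset{\Res}{\longrightarrow}H^{k-1}(Z)
\end{equation}
is surjective for all $k$. In particular $\Res$ is surjective, and \eqref{gysin}
breaks up into short exact sequences
\begin{equation}\label{ses}
0\longrightarrow H^k(Y)\longrightarrow H^k(Y')\longrightarrow H^{k-1}(Z)
\longrightarrow 0\ .
\end{equation}
As $Z$ has codimension one in $Y$, they give
\begin{equation}\label{step}
e(D_I\cap X')=e(D_I)-e(D_{I\cup\{m\}})\ .
\end{equation}

The kernel of $\Res$ comes from $H^k(Y)$, and so, by (b), from $H^k(X)$. It is
therefore contained in the image of $H^k(X')$. Together with the surjectivity of
\eqref{comp}, this shows that $H^k(X')\to H^k(Y')$ is surjective. Since $I$ was
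arbitrary, (b) holds for $X'$ with the divisors $D_i\cap X'$, $i<m$, and so does
(a), by restriction. The induction hypothesis now yields
$$e(U)=\sum_{I\subset\{1,\ldots,m-1\}}(-1)^{|I|}\,e(D_I\cap X')\ ,$$
and substituting \eqref{step} gives the formula. Finally,
$H^\bullet(X)\to H^\bullet(X')$ is injective by \eqref{ses} for $I=\emptyset$, and
$H^\bullet(X')\to H^\bullet(U)$ is injective by induction.
\end{proof}

\begin{rmk}
Hypothesis (b) cannot be dropped, even if $X$ is affine and is stratified by
hyperplane complements. Let $X=\mathrm{SL}_2$, and let $D_1$ be the zero set of one
matrix entry. Then $D_1\cong\C^\times\times\C$ and $U\cong\C^\times\times\C^2$, and
both conclusions fail because $H^3(X)\neq 0$.
\end{rmk}

\section{Decompositions of polygons}
Restriction to a retract is surjective on cohomology. By (K1) and
lemma~\ref{geomlem}, we may therefore apply lemma~\ref{reslem} to the divisors
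$D_c$ in $X=\Mmd{n}$, whose complement is $U=\Mm{n}$. The K\"unneth formula shows
that $e$ is multiplicative, so $e(D_I)$ can be computed from \eqref{prod}. Since
$|P(I)|=|I|+1$, we arrive at
\begin{equation}\label{count}
-e(\Mm{n})=\sum_I\ \prod_{p\in P(I)}\big(-e(\Mmd{p})\big)\ ,
\end{equation}
where $I$ runs over all decompositions of an $n$-gon, including the empty one.

\begin{exa}
We have $e(\Mmd{3})=1$ and $e(\Mmd{4})=q$. For the pentagon, \eqref{count} reads
$(q-2)(q-3)=e(\Mmd{5})-5q+5$, so $e(\Mmd{5})=q^2+1$. For the hexagon it reads
$$(q-2)(q-3)(q-4)=e(\Mmd{6})-6(q^2+1)-3q^2+21q-14\ ,$$
so $e(\Mmd{6})=q^3+5q-4$, in agreement with the table in \cite{BB}.
\end{exa}

\section{The inversion formula}
\begin{proof}[Proof of theorem \ref{invthm}]
Write $f(x)=\sum_{n\geq 1}c_nx^n$, so that $c_1=1$. Give a $(k+1)$-gon the weight
$-e(\Mmd{k+1})$, and give a decomposition the product of the weights of its pieces.
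For $n\geq 2$, equation \eqref{count} says that $c_n$ is the total weight of the
decompositions of an $(n+1)$-gon.

Single out one side of the $(n+1)$-gon. The piece which contains it has $k\geq 2$
further sides. The arcs behind them have lengths $n_1,\ldots,n_k\geq 1$ with sum
$n$, and each such sequence corresponds to exactly one possible piece. To complete
the decomposition, one chooses independently, for each $j$ with $n_j\geq 2$, a
decomposition of the $(n_j+1)$-gon cut off by the $j$-th side. Hence
$$c_n=-\sum_{k\geq 2}e(\Mmd{k+1})\sum_{n_1+\cdots+n_k=n}c_{n_1}\cdots c_{n_k}\ ,
\quad\hbox{ for } n\geq 2\ .$$
In terms of generating series, this is
$$f(x)+\sum_{k\geq 2}e(\Mmd{k+1})\,f(x)^k=x\ ,$$
that is, $f_\delta(f(x))=x$. The series $x+O(x^2)$ with coefficients in $\Q[q]$
form a group under composition, so $f(f_\delta(x))=x$ as well.
\end{proof}

We also recover the purity theorem of \cite{DV} and \cite{AP}.

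\begin{cor}
The restriction map $H^i(\Mmd{n};\Q)\to H^i(\Mm{n};\Q)$ is injective, and the mixed
Hodge structure on $H^i(\Mmd{n};\Q)$ is pure of type $(i,i)$.
\end{cor}

\begin{proof}
Injectivity is part of lemma~\ref{reslem}. The space $\Mm{n}$ is a hyperplane
complement, so its cohomology ring is generated by the logarithmic differentials
of the equations of the hyperplanes \cite{Bri}, and $H^i(\Mm{n};\Q)$ has type
$(i,i)$. The claim follows because restriction is a morphism of mixed Hodge
structures \cite{De}.
\end{proof}

\end{document}
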